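# Löwner's theorem by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Löwner's theorem and of the integral representation of operator monotone functions. Let $f$ be bounded and operator monotone on $(0,\infty)$, and let $0<A\le B$ be matrices. A linear change of variables shows that averaging the dilates of $f$ against $\langle((A+s)^{-1}-(B+s)^{-1})v,v\rangle$ gives a function with an integral representation of the required form, with density $\langle(f(sB)-f(sA))v,v\rangle\ge0$. For explicit rank-one perturbations, these averages converge to $f$. No continuity, differentiability or concavity of $f$ is assumed or has to be proved first.

## 1. Introduction

A real function $f$ on an open interval $I$ is *operator monotone* if $A\le B$ implies $f(A)\le f(B)$ for Hermitian matrices $A,B$ of any common size with spectra in $I$.

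Let $\mathbb H$ be the open upper half-plane. A *Pick continuation* of $f$ is a continuous extension $F$ of $f$ to $\mathbb H\cup I$ that is holomorphic on $\mathbb H$ and satisfies $\operatorname{Im}F\ge0$. By Schwarz reflection, $F$ extends holomorphically across $I$. It is therefore an analytic continuation in the usual sense, and it is unique.

**Theorem 1 (Löwner [8]).** *A real function on an open interval is operator monotone if and only if it has a Pick continuation.*

We derive this from the following more precise statement on the half-line.

**Theorem 2.** *For $f:(0,\infty)\to\mathbb R$, the following are equivalent.*

(a) *$f$ is operator monotone.*

(b) *There is a finite positive Borel measure $\mu$ on $[0,1]$ such that*

$$
f(t)=f(1)+\int_{[0,1]}k_\lambda(t)\,d\mu(\lambda),
\qquad
k_\lambda(t)=\frac{t-1}{\lambda+(1-\lambda)t}.
\tag{1}
$$

(c) *$f$ has a Pick continuation.*

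*The measure $\mu$ is unique.*

### Earlier proofs

The hard implication is (a)⇒(b). Simon's monograph [9] collects many proofs. They include Löwner's proof by rational interpolation, the continued-fraction proof of Wigner and von Neumann, Ameur's proof by interpolation spaces [1], and a proof of Boutet de Monvel by Mellin transforms. The standard short routes have the following ingredients.

| Proof | Established first | Source of the representation |
|---|---|---|
| Bendat–Sherman [2] | Smoothness and positivity of Hankel matrices of derivatives | Hamburger moment problem |
| Korányi [7] | Differentiability and positivity of Löwner matrices | Spectral theorem in a Hilbert space built from $f$ |
| Sparr [10] | Inequalities obtained from a decomposition of nonnegative polynomials | Hahn–Banach theorem |
| Hansen–Pedersen [4], Hansen [3] | Operator convexity results, differentiability, and transformations preserving operator monotonicity | Extreme points and the Krein–Milman theorem |

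Healey [5] gives a recent account of Hansen's "fast track" with its prerequisites included.

### What is new

The theorems are classical. The contribution is a proof that needs nothing from the last two columns of the table. It writes down approximate representing measures directly, and their positivity is the defining inequality $f(sA)\le f(sB)$.

The proof of (a)⇒(b) uses diagonalization of symmetric matrices, partial fractions, linear substitutions in integrals, and two facts of elementary real analysis:

- A monotone function has at most countably many discontinuities.
- A sequence of positive measures on $[0,1]$ with bounded masses has a weakly convergent subsequence (Helly's selection theorem).

The argument also gives an explicit formula for $\mu$ when $f$ is bounded (Corollary 7). We prove the converse from Cauchy's formula, so the Nevanlinna representation of Pick functions is not assumed either.

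Several ingredients have precedents. Resolvent differences of rank-one perturbations are classical, and Heinävaara [6, §3] uses them to characterize matrix monotonicity of fixed order. Formula (4) below is an instance of his computation. Powers of $s/(1+s)^2$ serve as an approximate identity in Widder's real inversion of the Stieltjes transform [11]. Our argument can be viewed as a version of that inversion in which a matrix difference replaces his differential operators. Boutet de Monvel's proof, which I know only in outline, also exploits the multiplicative structure of the half-line, through the Mellin transform. No transform theory is needed here. To my knowledge, the proof of Löwner's theorem from identity (5) is new.

## 2. The hard direction

Let $\mathcal R$ be the class of functions of the form (1). We have $k_1(t)=t-1$ and

$$
k_\lambda(t)=(1+s)^2\left(\frac1{1+s}-\frac1{t+s}\right)
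\qquad\text{for }\lambda=\frac{s}{1+s},\quad 0\le s<\infty.
\tag{2}
$$

Functions in $\mathcal R$ are continuous and nondecreasing. Since $d\lambda=ds/(1+s)^2$, formula (2) shows that $\mathcal R$ contains every function $g$ of the form

$$
g(t)=g(1)+\int_0^\infty\left(\frac1{1+s}-\frac1{t+s}\right)\rho(s)\,ds,
\tag{3}
$$

where $\rho\ge0$ is bounded and measurable. The corresponding measure is $\rho\bigl(\lambda/(1-\lambda)\bigr)\,d\lambda$.

**Lemma 3 (an approximate identity).** *For $n=2,4,6,\dots$ there are real symmetric $n\times n$ matrices $0<A_n\le B_n$ and vectors $v_n\in\mathbb R^n$ such that the functions*

$$
K_n(s)=\bigl\langle\bigl((A_n+s)^{-1}-(B_n+s)^{-1}\bigr)v_n,v_n\bigr\rangle
$$

*are probability densities on $(0,\infty)$, and $\int_{|s-1|\ge\delta}K_n(s)\,ds\to0$ for every $\delta>0$.*

*Proof.* Put

$$
a_j=1+j/n^2,\qquad A_n=\operatorname{diag}(a_1,\dots,a_n),\qquad
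u=n^{-1/2}(1,\dots,1)^T,\qquad B_n=A_n+uu^T.
$$

Write $R=(A_n+s)^{-1}$. The $a_j$ are distinct, so partial fractions give a vector $y\in\mathbb R^n$, independent of $s$, with

$$
r(s):=\frac{s^{n/2}}{(s+a_1)\cdots(s+a_n)}
=\sum_{j=1}^n\frac{u_jy_j}{s+a_j}=\langle Ru,y\rangle.
$$

The Sherman–Morrison formula

$$
(B_n+s)^{-1}=R-\frac{Ruu^TR}{1+\langle Ru,u\rangle}
$$

is checked by multiplying by $B_n+s=R^{-1}+uu^T$. It gives

$$
K(s):=\bigl\langle\bigl((A_n+s)^{-1}-(B_n+s)^{-1}\bigr)y,y\bigr\rangle
=\frac{r(s)^2}{1+\langle Ru,u\rangle}.
\tag{4}
$$

The denominator lies in $[1,2]$, and $1+s\le s+a_j\le(1+1/n)(1+s)$. Therefore

$$
\frac{w(s)^n}{2e^2}\le K(s)\le w(s)^n,
\qquad\text{where } w(s)=\frac{s}{(1+s)^2}.
$$

The function $w$ is square integrable, strictly increasing on $(0,1]$, and strictly decreasing on $[1,\infty)$. Given $\delta>0$, we can thus choose $0<p<q$ and an interval $J$ around $1$ such that $w\le p$ for $|s-1|\ge\delta$ and $w\ge q$ on $J$. Then

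$$
\frac{\int_{|s-1|\ge\delta}K}{\int_0^\infty K}
\le\frac{2e^2\,p^{\,n-2}\int_0^\infty w^2}{|J|\,q^n}\longrightarrow0.
$$

Take $v_n=\bigl(\int_0^\infty K\bigr)^{-1/2}y$. ∎

The next identity is the heart of the proof.

**Lemma 4 (change of variables).** *Let $f:(0,\infty)\to\mathbb R$ be bounded and measurable, and put*

$$
f_n(t)=\int_0^\infty f(ts)K_n(s)\,ds,
\qquad
\rho_n(s)=\bigl\langle\bigl(f(sB_n)-f(sA_n)\bigr)v_n,v_n\bigr\rangle.
$$

*Then $\rho_n$ is bounded and measurable, and for all $t>0$,*

$$
f_n(t)-f_n(1)=\int_0^\infty\left(\frac1{1+s}-\frac1{t+s}\right)\rho_n(s)\,ds.
\tag{5}
$$

*Proof.* Diagonalizing $A_n$ and $B_n$ gives finitely many numbers $x_j>0$ and $c_j\in\mathbb R$ such that

$$
\bigl\langle(g(B_n)-g(A_n))v_n,v_n\bigr\rangle=\sum_j c_j\,g(x_j)
$$

for every function $g$. In particular,

$$
\rho_n(s)=\sum_jc_jf(sx_j),
\qquad
K_n(s)=-\sum_j\frac{c_j}{x_j+s}.
$$

So $\rho_n$ is bounded and measurable. Insert the first sum into the right side of (5), and replace $s$ by $s/x_j$ in the $j$th term. Each integral converges absolutely, and the result is

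$$
\begin{aligned}
\sum_jc_j\int_0^\infty\left(\frac1{x_j+s}-\frac1{tx_j+s}\right)f(s)\,ds
&=\int_0^\infty\left(\frac1tK_n\Bigl(\frac st\Bigr)-K_n(s)\right)f(s)\,ds\\
&=f_n(t)-f_n(1).\qquad∎
\end{aligned}
$$

**Lemma 5 (limits).** *Let $f:(0,\infty)\to\mathbb R$ be nondecreasing. If functions $g_n\in\mathcal R$ converge to $f$ at every continuity point of $f$, then $f\in\mathcal R$.*

*Proof.* Let $\mu_n$ represent $g_n$. Choose continuity points $p<1$ and $q>2$ of $f$. Since $g_n(p)\le g_n(1)\le g_n(2)\le g_n(q)$, the sequences $g_n(1)$ and $g_n(2)$ are bounded. Also $k_\lambda(2)\ge\frac12$, so

$$
\mu_n([0,1])\le2\bigl(g_n(2)-g_n(1)\bigr).
$$

By Helly's theorem, there is a subsequence along which $g_n(1)$ converges and $\mu_n$ converges weakly. As $k_\lambda(t)$ is continuous in $\lambda\in[0,1]$, this subsequence of $(g_n)$ converges pointwise to some $g\in\mathcal R$. The monotone function $f$ agrees with the continuous function $g$ on a dense set, and hence everywhere. ∎

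**Proof of (a)⇒(b).** Let $f$ be operator monotone. It is nondecreasing, and hence measurable.

Suppose first that $f$ is bounded. Since $sA_n\le sB_n$, we have $\rho_n\ge0$. Thus $f_n\in\mathcal R$ by (5) and (3). By Lemma 3, $f_n(t)\to f(t)$ at every continuity point $t$ of $f$. Lemma 5 gives $f\in\mathcal R$.

For general $f$, let $0<\varepsilon<1$ and put

$$
h_\varepsilon(t)=\frac{t+\varepsilon}{1+\varepsilon t}
=\frac1\varepsilon-\frac{\varepsilon^{-1}-\varepsilon}{1+\varepsilon t}.
\tag{6}
$$

Inversion reverses the order of positive definite matrices: if $0<X\le Y$, then $X^{-1/2}YX^{-1/2}\ge1$, so $X^{1/2}Y^{-1}X^{1/2}\le1$. Hence $h_\varepsilon$ is operator monotone. It maps $(0,\infty)$ onto $(\varepsilon,1/\varepsilon)$, so $f\circ h_\varepsilon$ is bounded and operator monotone, and therefore lies in $\mathcal R$. As $\varepsilon\to0$, we have $f\circ h_\varepsilon\to f$ at the continuity points of $f$. Lemma 5 again gives $f\in\mathcal R$. ∎

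## 3. The remaining implications

**(b)⇒(a).** Each $k_\lambda$ is operator monotone, by (2) and the order reversal just noted. Integrate the inequality $k_\lambda(A)\le k_\lambda(B)$ against $\mu$.

**(b)⇒(c).** The kernel $k_\lambda(z)$ is jointly continuous on $[0,1]\times(\mathbb C\setminus(-\infty,0])$ and holomorphic in $z$. By (2) and $k_1(z)=z-1$, it has positive imaginary part for $z\in\mathbb H$. Thus (1) defines a Pick continuation.

**(c)⇒(b).** Let $F$ be a Pick continuation of $f$. With $h_\varepsilon$ as in (6), put

$$
G_\varepsilon(z)=F\bigl(h_\varepsilon(z^{1-\varepsilon})\bigr),
\qquad 0\le\arg z\le\pi.
$$

The power maps the compact set $\overline{\mathbb H}\cup\{\infty\}$ continuously into $\mathbb H\cup[0,\infty]$. The Möbius map $h_\varepsilon$ sends the latter set onto $\mathbb H\cup[\varepsilon,1/\varepsilon]$. So $G_\varepsilon$ is bounded and continuous on $\overline{\mathbb H}$, holomorphic on $\mathbb H$, and real on $[0,\infty)$, and it has nonnegative imaginary part.

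Extend $G_\varepsilon$ by reflection to $\mathbb C\setminus(-\infty,0]$. For $t>0$, integrate

$$
G_\varepsilon(z)\left(\frac1{z-t}-\frac1{z-1}\right)
$$

over a keyhole contour around the negative axis. The integrand is bounded near $0$ and is $O(|z|^{-2})$ at infinity, so the two circles contribute nothing in the limit. The boundary values on the two sides of the cut are complex conjugates. Cauchy's formula therefore gives

$$
G_\varepsilon(t)-G_\varepsilon(1)
=\frac1\pi\int_0^\infty\left(\frac1{1+s}-\frac1{t+s}\right)
\operatorname{Im}G_\varepsilon(-s+i0)\,ds.
$$

By (3), the restriction of $G_\varepsilon$ to $(0,\infty)$ lies in $\mathcal R$. These restrictions converge pointwise to $f$ as $\varepsilon\to0$. Hence $f$ is nondecreasing, and Lemma 5 gives $f\in\mathcal R$.

**Uniqueness.** For $|x|<1$, formula (1) gives

$$
f(1+x)-f(1)=\sum_{j\ge0}(-1)^jx^{j+1}\int_{[0,1]}(1-\lambda)^j\,d\mu(\lambda).
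$$

So $f$ determines the integral of every polynomial against $\mu$. By the Weierstrass approximation theorem, it determines $\mu$. This completes the proof of Theorem 2. ∎

**Proof of Theorem 1.** If $I$ is $(a,\infty)$, $(-\infty,b)$ or $(a,b)$, take respectively

$$
\phi(t)=a+t,\qquad \phi(t)=b-\frac1t,\qquad \phi(t)=b-\frac{b-a}{1+t}.
$$

This Möbius map sends $(0,\infty)$ onto $I$ and $\mathbb H$ onto $\mathbb H$. Both $\phi$ and $\phi^{-1}$ are operator monotone, because inversion reverses order. Thus $f$ is operator monotone if and only if $f\circ\phi$ is, and $f$ has a Pick continuation if and only if $f\circ\phi$ does. Now apply Theorem 2.

If $I=\mathbb R$, each of the two properties holds if and only if it holds on every half-line $(a,\infty)$. For Pick continuations, this is because the continuations from different half-lines coincide, by uniqueness. ∎

## 4. Two complements

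The other standard representations, including those of [3, Theorems 4.9, 4.10 and 5.2], are rewritings of (1).

**Corollary 6.** *Let $f$ be operator monotone on $(0,\infty)$.*

(i) *There are unique $\alpha\ge0$, $\beta\in\mathbb R$ and a unique positive measure $\nu$ on $[0,\infty)$ with $\int(1+s^2)^{-1}d\nu(s)<\infty$ such that*

$$
f(t)=\alpha t+\beta+\int_{[0,\infty)}\left(\frac{s}{1+s^2}-\frac1{t+s}\right)d\nu(s).
$$

(ii) *If $f\ge0$, there is a unique finite positive measure $\sigma$ on $[0,1]$ such that*

$$
f(t)=\int_{[0,1]}\frac{t}{\lambda+(1-\lambda)t}\,d\sigma(\lambda).
$$

*Conversely, all functions of these forms are operator monotone.*

*Proof.* (i) Put $\alpha=\mu(\{1\})$. Transport the rest of $\mu$ to $[0,\infty)$ by $s=\lambda/(1-\lambda)$, and multiply it by $(1+s)^2$ to obtain $\nu$. Now use (2). The function

$$
(1+s)^2\left(\frac1{1+s}-\frac s{1+s^2}\right)=\frac{1-s^2}{1+s^2}
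$$

is bounded, so replacing $1/(1+s)$ by $s/(1+s^2)$ changes only the additive constant. These steps are reversible, which gives uniqueness and the converse.

(ii) As $t\downarrow0$, we have $-k_\lambda(t)\uparrow1/\lambda$, where $1/0=\infty$. Monotone convergence gives $\int\lambda^{-1}d\mu=f(1)-f(0+)<\infty$. Since

$$
\frac{t}{\lambda+(1-\lambda)t}=1+\lambda k_\lambda(t),
$$

a measure $\sigma$ represents $f$ exactly when it has mass $f(1)$ and $\lambda\,d\sigma=d\mu$. The unique such measure is $\sigma=f(0+)\delta_0+\lambda^{-1}\mu$. The same identity gives the converse. ∎

Finally, the proof identifies the representing measure as a limit of the gaps in the inequalities $f(sA_n)\le f(sB_n)$.

**Corollary 7.** *A bounded nondecreasing function $f$ on $(0,\infty)$ is operator monotone if and only if*

$$
\rho_n(s)=\bigl\langle\bigl(f(sB_n)-f(sA_n)\bigr)v_n,v_n\bigr\rangle\ge0
$$

*for all $s>0$ and all even $n\ge2$. In that case, the measure $\mu$ in (1) is the weak limit on $[0,1]$ of the measures $\rho_n\bigl(\lambda/(1-\lambda)\bigr)\,d\lambda$.*

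*Proof.* The inequalities are clearly necessary. They are sufficient because the proof of (a)⇒(b) for bounded nondecreasing $f$ used nothing else. By (5), the stated measures represent the functions $f_n$. The proof of Lemma 5 shows that every subsequence of these measures has a further subsequence converging weakly to a measure that represents $f$. By uniqueness, that measure is $\mu$. ∎
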